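\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}
\numberwithin{equation}{section}

\newtheorem{tm}{Theorem}[section]
\newtheorem{lm}[tm]{Lemma}
\newtheorem{pr}[tm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[tm]{Remark}

\newcommand{\zed}{\mathbb Z}
\newcommand{\Af}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\D}{\mathcal D}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\pD}[1]{{}^{\mathfrak p}\mathcal D^{#1}}
\newcommand{\ptd}[1]{{}^{\mathfrak p}\tau_{\leq #1}}
\newcommand{\ptu}[1]{{}^{\mathfrak p}\tau_{\geq #1}}
\newcommand{\lorw}{\longrightarrow}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ke}{Ker}

\begin{document}

\title{The perverse filtration and Artin's vanishing theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the description, due to de Cataldo and Migliorini,
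of the perverse and perverse Leray filtrations by a general flag. It covers
cohomology and cohomology with compact supports, with integer coefficients.
Artin's vanishing theorem places each step of the filtration between two
kernels, or two images, and generic base change shows that the two are equal.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $Y\subseteq \Af^N$ be an affine variety and let $K$ be a constructible
complex on $Y$. The perverse truncations of $K$ define the perverse filtration
$L$ on $H^*(Y,K)$ (\S\ref{notation}). De Cataldo and Migliorini \cite{dCM}
discovered that, if $Z$ is the section of $Y$ by a general affine subspace of
codimension $k$, then
\begin{equation}\label{intro}
L^{1-k}H^j(Y,K)=\ke\,\{H^j(Y,K)\lorw H^j(Z,K_{|Z})\}.
\end{equation}
There is a companion statement for compact supports. Both extend to quasi
projective varieties and to the perverse Leray filtration of an arbitrary map
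\cite[Theorems 3.3.1 and 3.3.5]{dC}. Theorem \ref{main} below contains all
these statements; in this introduction we discuss only (\ref{intro}).

We know of three earlier proofs. Those in \cite{dCM} and \cite{dC} apply Artin's
vanishing theorem and the Lefschetz hyperplane theorem to every perverse
cohomology sheaf of $K$, on every member of a flag of linear sections. The
results are then assembled, in \cite{dCM} by means of bifiltered complexes and
the shifted filtration, and in \cite{dC} by means of spectral objects and a
double induction on a chain of realigned spectral sequences. The proof of Rai
and Shuddhodan \cite{RS} goes through the $t$-exactness of a Brylinski--Radon
transform. The papers \cite{dCM,RS} also obtain a finer statement, about
filtered complexes, which we do not consider.

The aim of this paper is to prove (\ref{intro}) for one $k$ at a time, directly
from the definition of $L$. We use no spectral sequence and no induction along
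the flag. We do not need restriction to $Z$ to be $t$-exact up to a shift, and
we do not quote the Lefschetz hyperplane theorem. Besides the formalism of
constructible complexes, the inputs are Artin's theorem and generic base change.
Both already underlie \cite{dCM} and \cite{dC}.

Here is the argument. Let $u:Y\to\PP^N$ be the inclusion, let $V\subseteq\PP^N$
be the linear space that cuts out $Z$, and let $W=\PP^N\setminus V$. By generic
base change, the sequence
\begin{equation}\label{row}
H^j_c(W,u_*K)\stackrel{a}{\lorw}H^j(Y,K)\stackrel{b}{\lorw}H^j(Z,K_{|Z})
\end{equation}
is exact. Its terms are functors of $K$. Since $W$ is a union of $k$ affine open
sets, Artin's theorem shows that the first functor kills $\ptu{j+k}K$. Since $Z$
is affine and has codimension $k$ in each stratum that it meets, the same theorem
shows that the last functor kills $\ptd{j+k-1}K$. By the definition of $L$, these
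two facts give
\[
\im a\;\subseteq\;L^{1-k}H^j(Y,K)\;\subseteq\;\ke b ,
\]
and (\ref{intro}) follows from exactness.

The idea of passing to $W$ by generic base change, and of applying Artin's
theorem there, comes from the proofs of the Lefschetz hyperplane theorem by
Beilinson \cite[Lemma 3.3]{Be} and Deligne \cite[Appendix]{Ka}; see
\cite[\S5.2]{dCM} for an exposition, and \cite{GM,Bo} for Lefschetz theorems in
higher codimension. The three lemmas of \S\ref{prep} are standard in nature, and
we prove them in full. The use of Jouanolou's fibration follows \cite{Ar1} and
\cite{dC}. What we have not found in the literature is the pair of inclusions
above (Proposition \ref{bounds}), which makes the comparison of spectral
sequences unnecessary. The Hodge-theoretic consequences drawn from the theorem in
\cite[\S4]{dC} are not repeated here.

\section{Notation and background}\label{notation}

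Our conventions and indices are those of \cite{dC}, whose results are numbered as
in the arXiv version. Varieties are separated and of finite type over
$\mathbb C$, and may be reducible. We write $\D_Y$ for the bounded constructible
derived category of sheaves of abelian groups on $Y$, in the classical topology.
All functors are derived. Stratifications are algebraic Whitney stratifications
with connected strata. A property holds for a \emph{general} point of a variety
if it holds on a dense Zariski open subset. We set $\dim\emptyset=-\infty$. A map
and its base changes are often denoted by the same letter.

We recall the middle perversity $t$-structure \cite[\S\S2.1, 2.2]{BBD}. Let $K$
be constructible for a stratification $\Sigma$ of $Y$. For each stratum
$\sigma:S\to Y$, the complexes $\sigma^*K$ and $\sigma^!K$ have locally constant
cohomology sheaves, and
\begin{equation}\label{tstr}
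\begin{aligned}
K\in\pD{\leq m}&\iff \mathcal H^r(\sigma^*K)=0
   \ \text{ for all $S$ and all } r>m-\dim S,\\
K\in\pD{\geq m}&\iff \mathcal H^r(\sigma^!K)=0
   \ \text{ for all $S$ and all } r<m-\dim S.
\end{aligned}
\end{equation}
The truncations $\ptd{m}K$ and $\ptu{m}K$ are again $\Sigma$-constructible. If
$u$ is a locally closed embedding, then $u_!$ preserves $\pD{\leq m}$ and $u_*$
preserves $\pD{\geq m}$. If $\pi$ is smooth of relative dimension $d$, then
$\pi^*[d]=\pi^![-d]$ is $t$-exact.

The \emph{perverse filtration} is given by either of the two expressions
\begin{equation}\label{defL}
\begin{aligned}
L^pH^j(Y,K)&=\im\,\{H^j(Y,\ptd{j-p}K)\lorw H^j(Y,K)\}\\
&=\ke\,\{H^j(Y,K)\lorw H^j(Y,\ptu{j-p+1}K)\},
\end{aligned}
\end{equation}
which agree by the truncation triangle. The same formulas define $L$ on
$H^j_c(Y,K)$. For a map $f:X\to Y$ and $C\in\D_X$, the \emph{perverse Leray
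filtration} $L^f$ is the filtration $L$ on $H^*(X,C)=H^*(Y,f_*C)$ and on
$H^*_c(X,C)=H^*_c(Y,f_!C)$.

An \emph{$n$-flag} on a variety $X$ is a chain of closed subvarieties
$X_{-n}\subseteq\dots\subseteq X_0=X$. We put $X_p=\emptyset$ for $p<-n$ and
$X_p=X$ for $p>0$. Writing $i$ for each of the inclusions in $X$, the \emph{flag
filtrations} are defined by the restriction and co-restriction maps:
\begin{equation}\label{defF}
\begin{aligned}
F^{1-k}_{X_*}H^j(X,C)&=\ke\,\{H^j(X,C)\lorw H^j(X_{-k},i^*C)\},\\
G^{k}_{X_*}H^j_c(X,C)&=\im\,\{H^j_c(X_{-k},i^!C)\lorw H^j_c(X,C)\}.
\end{aligned}
\end{equation}
The translate $F(l)$ of a filtration $F$ is given by $F(l)^p=F^{p+l}$.

We use proper and smooth base change freely. Verdier duality is an
anti-equivalence of $\D_Y$ which exchanges $f_*$ with $f_!$ and $f^*$ with $f^!$.
Over $\zed$ it does not respect the $t$-structure, so we apply it only to a
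statement in which perversity does not appear. We quote two classical theorems.

\begin{tm}[\textbf{Artin vanishing}]\label{artin}
Let $A$ be an affine variety and $M\in\D_A$. If $M\in\pD{\leq m}$, then
$H^r(A,M)=0$ for $r>m$. If $M\in\pD{\geq m}$, then $H^r_c(A,M)=0$ for $r<m$.
\end{tm}

\begin{proof}
For integer coefficients, see \cite[Theorem 10.3.8]{KS}, applied after a closed
embedding in affine space, or \cite[Corollary 6.0.4]{Sch}.
\end{proof}

\begin{tm}[\textbf{Generic base change}]\label{gbc}
Let $h:E\to B$ be a map of varieties and $M\in\D_E$. For general $s\in B$, the
natural map $(h_*M)_s\to R\Gamma(h^{-1}(s),M)$ is an isomorphism.
\end{tm}

\begin{proof}
This is the sheaf-theoretic form of the generic local triviality of algebraic
maps \cite[\S5]{Ve}. See \cite[\S3]{Ar2} for sheaves; the case of complexes
follows by ordinary truncation. The \'etale version is
\cite[Th\'eor\`eme 1.9]{De}.
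\end{proof}

\section{The perverse filtrations via two inclusions}

Throughout this section $\PP$ is a projective space, and a \emph{form} is a
homogeneous polynomial of positive degree on $\PP$.

\subsection{Preparatory lemmas}\label{prep}

The first two lemmas control the two ends of (\ref{row}). The third one gives
exactness in the middle.

\begin{lm}\label{open}
Let $W$ be a variety which is a union of $k\geq0$ affine open sets, and let
$M\in\D_W$.
\begin{enumerate}
\item If $M\in\pD{\geq j+k}$, then $H^j_c(W,M)=0$.
\item If $M\in\pD{\leq j-k}$, then $H^j(W,M)=0$.
\end{enumerate}
\end{lm}

\begin{proof}
If $k=0$, then $W$ is empty. Otherwise $W=W'\cup A$, where $A$ is affine and both
$W'$ and $W'\cap A$ are unions of $k-1$ affine open sets. Consider the
Mayer--Vietoris sequences with coefficients in $M$:
\begin{gather*}
H^j_c(W')\oplus H^j_c(A)\lorw H^j_c(W)\lorw H^{j+1}_c(W'\cap A),\\
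H^{j-1}(W'\cap A)\lorw H^j(W)\lorw H^j(W')\oplus H^j(A).
\end{gather*}
By Theorem \ref{artin} and induction on $k$, the outer terms of the first vanish
in case (1), and those of the second vanish in case (2).
\end{proof}

\begin{lm}\label{closed}
Let $Y$ be an affine variety with a stratification $\Sigma$, and let $i:Z\to Y$
be a closed subvariety such that
\begin{equation}\label{dim}
\dim (Z\cap S)\leq\dim S-k\qquad\text{for every }S\in\Sigma .
\end{equation}
Let $M$ be $\Sigma$-constructible.
\begin{enumerate}
\item If $M\in\pD{\leq j+k-1}$, then $H^j(Z,i^*M)=0$.
\item If $M\in\pD{\geq j-k+1}$, then $H^j_c(Z,i^!M)=0$.
\end{enumerate}
\end{lm}

\begin{proof}
Stratify $Z$ so that $i^*M$ and $i^!M$ are constructible and each stratum $T$
lies in a stratum $\sigma:S\to Y$ of $\Sigma$. The inclusion $t:T\to S$ has
codimension $e\geq k$.

In case (1), $t^*\sigma^*M$ lives in degrees at most
\[
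j+k-1-\dim S\;\leq\; j-1-\dim T.
\]
Hence $i^*M\in\pD{\leq j-1}$ by (\ref{tstr}). In case (2), we have
$t^!\sigma^!M=t^*\sigma^!M[-2e]$, because $T$ and $S$ are smooth and $\sigma^!M$
has locally constant cohomology sheaves. This complex lives in degrees at least
\[
j-k+1-\dim S+2e\;\geq\; j+1-\dim T.
\]
Hence $i^!M\in\pD{\geq j+1}$. In both cases we conclude by Theorem \ref{artin} on
the affine variety $Z$.
\end{proof}

\begin{lm}\label{general}
Let $i:V\to\PP$ be the zero locus of a general $k$-tuple of forms of prescribed
degrees.
\begin{enumerate}
\item Given a locally closed subvariety $S\subseteq\PP$, we have
$\dim(V\cap S)\leq\dim S-k$.
\item Given a map $g:X\to\PP$ and $C\in\D_X$, put $X_V=g^{-1}V$. The base change
maps
\[
H^*(V,i^*g_*C)\lorw H^*(X_V,i^*C),\qquad
H^*_c(X_V,i^!C)\lorw H^*(V,i^!g_!C)
\]
are isomorphisms.
\end{enumerate}
Here the open set of admissible tuples depends on $S$, or on $g$ and $C$.
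\end{lm}

\begin{proof}
Let $B$ be the vector space of all $k$-tuples of the given degrees, and let
$I=\{(x,s)\in\PP\times B: s(x)=0\}$. Form the diagram, with Cartesian square,
\[
\xymatrix{
X\ar[d]_g & I_X\ar[l]_p\ar[d]_g\ar[dr]^h &\\
\PP & I\ar[l]_p\ar[r]^q & B.
}
\]
The map $p$ is a vector bundle of rank $\dim B-k$. Thus $p^{-1}S$ has dimension
$\dim S+\dim B-k$, and (1) is the resulting bound on its general fibre over $B$.

Let $M=p^*C$. The fibres of $q$ and $h$ over $s\in B$ are the corresponding $V$
and $X_V$. The map of Theorem \ref{gbc} factors as
\[
(h_*M)_s=(q_*g_*M)_s\lorw R\Gamma(V,(g_*M)_{|V})\lorw R\Gamma(X_V,i^*C).
\]
The first arrow is an isomorphism because $q$ is proper. Hence the second is an
isomorphism for general $s$. Since $p$ is smooth, $g_*M=p^*g_*C$, so the second
arrow is the base change map $R\Gamma(V,i^*g_*C)\to R\Gamma(X_V,i^*C)$. This
proves the first half of (2). For the other half, apply this to the Verdier dual
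of $C$ and dualize.
\end{proof}

\subsection{The two inclusions}

The next proposition is the main step. Its only hypothesis on the position of $V$
is (\ref{dim}). Since $\PP$ is compact, an embedding $u:Y\to\PP$ gives
$H^*(Y,K)=H^*_c(\PP,u_*K)$ and $H^*_c(Y,K)=H^*(\PP,u_!K)$. These equalities
define the maps below that involve $V$ or its complement.

\begin{pr}\label{bounds}
Let $u:Y\to\PP$ be a locally closed embedding of an affine variety, and let
$K\in\D_Y$ be $\Sigma$-constructible. Let $V\subseteq\PP$ be the zero locus of
$k\geq 0$ forms, and assume that $Z=Y\cap V$ satisfies \textup{(\ref{dim})}.
Write $H^j=H^j(Y,K)$ and $H^j_c=H^j_c(Y,K)$. Then
\begin{gather}
\ke\,\{H^j\to H^j(V,i^*u_*K)\}\;\subseteq\;L^{1-k}H^j\;\subseteq\;
\ke\,\{H^j\to H^j(Z,i^*K)\},\label{b1}\\
\im\,\{H^j_c(Z,i^!K)\to H^j_c\}\;\subseteq\;L^{k}H^j_c\;\subseteq\;
\im\,\{H^j(V,i^!u_!K)\to H^j_c\}.\label{b2}
\end{gather}
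\end{pr}

\begin{proof}
The open set $W=\PP\setminus V$ is a union of $k$ affine open sets, one for each
form. Put $K'=\ptd{j+k-1}K$ and $K''=\ptu{j+k}K$, and consider the commutative
diagram
\[
\xymatrix@R=1.6pc{
 & H^j(Y,K')\ar[r]\ar[d] & H^j(Z,i^*K')=0\ar[d]\\
H^j_c(W,u_*K)\ar[r]^-a\ar[d] & H^j(Y,K)\ar[r]^-b\ar[d] & H^j(Z,i^*K)\\
0=H^j_c(W,u_*K'')\ar[r] & H^j(Y,K''). &
}
\]
The lower left group vanishes by Lemma \ref{open}(1), since
$u_*K''\in\pD{\geq j+k}$. The upper right group vanishes by Lemma
\ref{closed}(1). By (\ref{defL}), $L^{1-k}H^j$ is both the kernel of the lower
arrow and the image of the upper arrow in the middle column. The two squares
therefore give $\im a\subseteq L^{1-k}H^j\subseteq\ke b$. By the long exact
sequence of the decomposition $\PP=W\sqcup V$, the group $\im a$ is the left-hand
side of (\ref{b1}). This proves (\ref{b1}).

For (\ref{b2}), put $K'=\ptd{j-k}K$ and $K''=\ptu{j-k+1}K$, and use the diagram
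of the same shape whose middle row is
\[
H^j_c(Z,i^!K)\stackrel{a'}{\lorw}H^j_c(Y,K)\stackrel{b'}{\lorw}H^j(W,u_!K).
\]
The lower left group $H^j_c(Z,i^!K'')$ vanishes by Lemma \ref{closed}(2). The
upper right group $H^j(W,u_!K')$ vanishes by Lemma \ref{open}(2), since
$u_!K'\in\pD{\leq j-k}$. Hence $\im a'\subseteq L^kH^j_c\subseteq\ke b'$. By the
long exact sequence of cohomology with supports in $V$, the group $\ke b'$ is the
right-hand side of (\ref{b2}).
\end{proof}

\subsection{The perverse and perverse Leray filtrations as flag filtrations}

Let $Y$ be a quasi projective variety of dimension $n$. Let $\pi:\cY\to Y$ be any
Zariski locally trivial $\Af^d$-fibration with $\cY$ affine. Such fibrations
exist \cite{Jo}, and if $Y$ is affine one may take $\cY=Y$ and $d=0$. As the
fibres are affine spaces, the adjunction maps $\mathrm{Id}\to\pi_*\pi^*$ and
$\pi_!\pi^!\to\mathrm{Id}$ are isomorphisms, for $\pi$ and for its base changes.
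This gives the identifications of groups in the theorem below.

Fix any locally closed embedding $u:\cY\to\PP$. A tuple $s=(s_1,\dots,s_{n+d})$
of forms of prescribed degrees, for example linear forms, defines the
$(n+d)$-flag
\[
\cY_{-k}=\cY\cap V_k,\qquad V_k=\{s_1=\dots=s_k=0\}\subseteq\PP .
\]

\begin{tm}[\textbf{de Cataldo--Migliorini; de Cataldo}]\label{main}
\leavevmode
\begin{enumerate}
\item Let $K\in\D_Y$. For general $s$,
\begin{align*}
L&=F_{\cY_*}(-d) &&\text{on}\quad H^*(Y,K)=H^*(\cY,\pi^*K),\\
L&=G_{\cY_*}(d) &&\text{on}\quad H^*_c(Y,K)=H^*_c(\cY,\pi^!K).
\end{align*}
\item Let $f:X\to Y$ be any map of varieties and let $C\in\D_X$. Let $\cX_*$ be
the preimage of $\cY_*$ in $\cX=\cY\times_YX$. For general $s$,
\begin{align*}
L^f&=F_{\cX_*}(-d) &&\text{on}\quad H^*(X,C)=H^*(\cX,\pi^*C),\\
L^f&=G_{\cX_*}(d) &&\text{on}\quad H^*_c(X,C)=H^*_c(\cX,\pi^!C).
\end{align*}
\end{enumerate}
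\end{tm}

\begin{proof}
Part (1) is the case $f=\mathrm{Id}$ of part (2), which we now prove.

Since $\pi^*[d]=\pi^![-d]$ is $t$-exact, we have
$\pi^*\,\ptd{m}=\ptd{m+d}\,\pi^*$ and $\pi^!\,\ptd{m}=\ptd{m-d}\,\pi^!$. By
(\ref{defL}), for every $K\in\D_Y$,
\[
L^pH^j(Y,K)=L^{p-d}H^j(\cY,\pi^*K),\qquad
L^pH^j_c(Y,K)=L^{p+d}H^j_c(\cY,\pi^!K).
\]
Moreover $\pi^*f_*=f_*\pi^*$ and $\pi^!f_!=f_!\pi^!$, because $\pi$ is smooth. We
may therefore replace $f$ by $\cX\to\cY$, and $C$ by $\pi^*C$ or $\pi^!C$. So
assume that $\cY=Y$ is affine and that $d=0$.

Let $g=u\circ f$, and let $\Sigma$ be a stratification of $Y$ for which $f_*C$
and $f_!C$ are constructible. Fix $k\geq 0$, let $V$ be the zero locus of a
general $k$-tuple of forms, and put $Z=Y\cap V$. By Lemma \ref{general}(1),
condition (\ref{dim}) holds, so Proposition \ref{bounds} applies.

Take $K=f_*C$. The restriction map to $X_V$ factors through the base change maps
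for $u$ and for $f$:
\[
H^j(X,C)=H^j(Y,K)\lorw H^j(V,i^*u_*K)\lorw H^j(Z,i^*K)\lorw H^j(X_V,i^*C).
\]
The composite of the last two arrows is an isomorphism by Lemma
\ref{general}(2). Hence the three maps out of $H^j(X,C)$ have the same kernel,
and (\ref{b1}) gives
\begin{equation}\label{f1}
(L^f)^{1-k}H^j(X,C)=\ke\,\{H^j(X,C)\lorw H^j(X_V,i^*C)\}.
\end{equation}

Now take $K=f_!C$. The co-restriction map from $X_V$ factors as
\[
H^j_c(X_V,i^!C)\lorw H^j_c(Z,i^!K)\lorw H^j(V,i^!u_!K)\lorw
H^j_c(Y,K)=H^j_c(X,C).
\]
The composite of the first two arrows is an isomorphism by Lemma
\ref{general}(2). Hence the three maps into $H^j_c(X,C)$ have the same image, and
(\ref{b2}) gives
\begin{equation}\label{f2}
(L^f)^{k}H^j_c(X,C)=\im\,\{H^j_c(X_V,i^!C)\lorw H^j_c(X,C)\}.
\end{equation}

For general $s$, each of the finitely many tuples $(s_1,\dots,s_k)$ is general.
Comparing (\ref{f1}) and (\ref{f2}) for $V=V_k$ with (\ref{defF}), we find that
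$(L^f)^{1-k}=F^{1-k}_{X_*}$ in cohomology, and that $(L^f)^k=G^k_{X_*}$ in
cohomology with compact supports, for $0\leq k\leq n$. The same holds for $k>n$,
since a general $V$ then misses $Y$. It holds for $k<0$ because the filtrations
are decreasing and the case $k=0$ reads $(L^f)^1H^j=0$ and $(L^f)^0H^j_c=H^j_c$.
\end{proof}

\begin{rmk}
For $Y\subseteq\Af^N\subseteq\PP^N$ and linear forms, the flag in Theorem
\ref{main} is a general flag of affine linear sections, and we obtain
(\ref{intro}). Forms of higher degree give the flags of hypersurface sections of
\cite[Remark 3.3.3]{dC}. In part (2), the map $f$ may be non proper and $X$ is an
arbitrary variety.
\end{rmk}

\begin{rmk}
Formulas (\ref{f1}) and (\ref{f2}) hold for every $V$ that satisfies (\ref{dim})
and the conclusion of Lemma \ref{general}(2). Neither condition can be dropped,
even for $f=\mathrm{Id}$ and $k=1$. If $Y=\Af^1$, $K$ is the skyscraper sheaf
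$\zed_{\{0\}}$ and $V=\{0\}$, then base change holds and restriction is
injective, but $L^0H^0=\zed$. If $Y=\{x\neq0\}\subseteq\Af^2$, $K=\zed_Y[2]$ and
$Z=\{x=1\}$, then (\ref{dim}) holds and $L^0H^{-1}=0$, but restriction kills
$H^{-1}=\zed$.
\end{rmk}

\end{document}
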